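\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\pt}{[\mathrm{pt}]}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\gl}{\mathfrak{gl}_k}
\newcommand{\so}{\mathfrak{so}_{2k+1}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[Polymers and odd symplectic Grassmannians]{Point-to-line polymers and the Gamma conjecture for odd symplectic Grassmannians}
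\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Gamma conjecture I of Galkin, Golyshev and Iritani for all odd symplectic Grassmannians. The proof identifies the central charge of the structure sheaf with the Laplace transform of a point-to-line log-gamma polymer. It uses the geometric Robinson--Schensted--Knuth correspondence and orthogonal Whittaker functions, following Bisi and Zygouras. The moments of the same polymer give an explicit mirror Laurent polynomial. Freeing also the starting point of the polymer, we obtain mirrors for the Grassmannians of subspaces isotropic for two skew forms, and for all Fano complete intersections in either family.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantum differential equation of a Fano manifold $X$ is built from counts of rational curves, yet its asymptotics are expected to detect a characteristic class. This is the Gamma class $\hG_X=\prod_i\Gamma(1+\delta_i)$, where the $\delta_i$ are the Chern roots of $TX$. Gamma conjecture I of Galkin, Golyshev and Iritani \cite{GGI16} predicts that $\hG_X$ labels the solution of fastest decay. They proved it for Grassmannians, and Chow \cite{Ch25} proved it for all flag varieties $G/P$. It fails for some toric Fano manifolds \cite{GHIKLS}, and its range of validity is not understood; see \cite{HKLS26,HKLSo26} for recent work on the Gamma conjectures beyond the homogeneous case.

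In this article we treat a non-homogeneous family by means of a model of directed polymers. Fix integers $k\ge1$ and $m\ge2k$, and let $U$ be the tautological bundle on $\Gr(k,m)$. For $p\in\{0,1,2\}$ let $X_p=X_p(k,m)$ be (a connected component of) the variety of $k$-planes that are isotropic for $p$ general skew forms on $\C^m$. It is the zero locus of a general section of $(\Lambda^2U^*)^{\oplus p}$. It is smooth and Fano, and with $\sigma=c_1(U^*)$ we have
\[
D:=\dim X_p=k(m-k)-p\binom k2,\qquad c_1(X_p)=N\sigma,\qquad N:=m-p(k-1)\ge2 .
\]
The variety $X_1$ is homogeneous for even $m$. For odd $m$ it is the \emph{odd symplectic Grassmannian} \cite{Mi07}, which is not homogeneous if $k\ge2$. The varieties $X_2$ are the \emph{bisymplectic Grassmannians} \cite{Be21,Ku26}.

To each $X_p$ we attach a set of $D$ lattice sites (Figure \ref{fig}), corresponding to one of three polymer geometries:
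\begin{itemize}
\item[(i)] \emph{point-to-point}: $P_0=\{1,\dots,k\}\times\{1,\dots,m-k\}$;
\item[(ii)] \emph{point-to-line}: $P_1=\{(i,j)\in P_0\colon i+j\le m-k+1\}$;
\item[(iii)] \emph{line-to-line}: $P_2=\{(i,j)\in P_1\colon i+j\ge k+1\}$.
\end{itemize}
Let $\Pi_p$ be the set of paths in $P_p$, with steps $(1,0)$ and $(0,1)$, from the first to the last antidiagonal of $P_p$. Each path has $N-1$ sites, one on each antidiagonal. For variables $g=(g_v)_{v\in P_p}$ define the partition function and the potential
\begin{equation}\label{eq:W}
Z_p(g):=\sum_{\pi\in\Pi_p}\prod_{v\in\pi}\frac1{g_v},\qquad W_p(g):=\sum_{v\in P_p}g_v+Z_p(g).
\end{equation}
When the $g_v$ are independent gamma variables, $Z_p$ is a partition function of Sepp\"al\"ainen's log-gamma polymer \cite{Se12}.

\begin{figure}[ht]
\[
\begin{matrix}\bullet&\bullet&\bullet&\bullet&\bullet\\\bullet&\bullet&\bullet&\bullet&\bullet\\\bullet&\bullet&\bullet&\bullet&\bullet\end{matrix}
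\qquad\qquad
\begin{matrix}\bullet&\bullet&\bullet&\bullet&\bullet\\\bullet&\bullet&\bullet&\bullet&\cdot\\\bullet&\bullet&\bullet&\cdot&\cdot\end{matrix}
\qquad\qquad
\begin{matrix}\cdot&\cdot&\bullet&\bullet&\bullet\\\cdot&\bullet&\bullet&\bullet&\cdot\\\bullet&\bullet&\bullet&\cdot&\cdot\end{matrix}
\]
\caption{The sets $P_0,P_1,P_2$ for $k=3$, $m=8$, in matrix coordinates.}\label{fig}
\end{figure}

Let $J_X(q,z)$ be the small $J$-function and $G_X(t)$ the quantum period, both recalled in Section \ref{sec:qh}, and write $\CT$ for the constant term of a Laurent series. For all $k$ and $m$ we prove
\begin{align}
G_{X_p}(t)&=\CT\,e^{tW_p},\qquad p=1,2,\label{main1}\\
\int_{X_1}\hG_{X_1}\,J_{X_1}(q,-1)&=\int_{\R_+^{D}}e^{-\sum_vg_v-qZ_1(g)}\prod_v\frac{\dd g_v}{g_v},\label{main2}\\
\lim_{t\to+\infty}\frac{J_{X_1}(t^N,1)}{G_{X_1}(t)}&=\hG_{X_1}.\label{main3}
\end{align}
Formula \eqref{main1} (Theorems \ref{thm:mirror1} and \ref{thm:mirror2}) says that $W_p$ is a mirror Laurent polynomial for $X_p$. Thus imposing a skew form on the Grassmannian amounts to freeing one end of the polymer. Theorem \ref{thm:ci} extends this to Fano complete intersections. Formula \eqref{main2} (Theorem \ref{thm:charge}) expresses the central charge of the structure sheaf as an integral over the positive torus. Formula \eqref{main3} (Theorem \ref{thm:gamma}) is Gamma conjecture I.

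The spectral hypothesis of that conjecture, Property $\mathcal O$, was verified for odd symplectic Grassmannians by Li, Mihalcea and Shifler \cite{LMS19}. For $k=2$ these varieties are hyperplane sections of Grassmannians, and the conjecture then follows from the Lefschetz theorem of Galkin and Iritani \cite{GI19}. To our knowledge it was open for $k\ge3$. A smooth Schubert variety in $G/P$, with $G$ classical and $P$ maximal, is either homogeneous or an odd symplectic Grassmannian (see \cite{HK19}). So \eqref{main3} and \cite{Ch25} together settle the conjecture for all such Schubert varieties.

For $p=0$, the potential \eqref{eq:W} is a birational form of that of Eguchi, Hori and Xiong, and \eqref{main1} was conjectured in \cite{BCKS98} and proved by Marsh and Rietsch \cite{MR20}. Pech and Rietsch \cite{PR13} found a Laurent polynomial of the shape $W_1$ for Lagrangian Grassmannians. For flag varieties, the mirror theorem and the analogue of \eqref{main2} are due to Chow \cite{Ch23,Ch25}, and rest on Rietsch's Lie-theoretic mirror. That construction does not apply to $X_2$, or to $X_1$ with $m$ odd. For these varieties we know of no earlier proof of an explicit mirror when $k\ge3$, apart from special cases such as $X_2(k,2k)\cong(\mathbb P^1)^k$. Conjectural mirrors for other zero loci of homogeneous bundles appear in \cite{Ka24}.

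The idea we use is due to Bisi and Zygouras \cite{BZ19}. They apply the geometric Robinson--Schensted--Knuth ($\mathsf{gRSK}$) correspondence to a polygonal array and invert all variables. The term $qZ_1$ in the Laplace transform then becomes the wall potential of an orthogonal Whittaker function, and an identity of Ishii and Stade \cite{IS13} produces a contour integral. Their point-to-half-line formula is the case $m=3k$ of our Section \ref{sec:laplace}. We observe that the denominator $\prod_{i<j}\Gamma(\lambda_i+\lambda_j)$ of that formula is the contribution of the bundle $\Lambda^2U^*$. As a result, its residues are the torus fixed point contributions to the left side of \eqref{main2}. The parity of $m$ plays no role for the polymer, and this is why the odd case can be reached. Connections between geometric crystals, Whittaker functions and mirrors of flag varieties are surveyed in \cite{La13}. The plan of deducing Gamma conjecture I from an integral over the positive torus comes from \cite{GI19}. We do not prove \eqref{main2} or \eqref{main3} for $X_2$.

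\medskip
{\bf Organization of the article.} Section \ref{sec:background} collects the results we quote on Whittaker functions and quantum cohomology. In Section \ref{sec:laplace} we compute the Laplace transform of $Z_1$. Section \ref{sec:mirror} derives the mirror theorems from the moments, and Section \ref{sec:gamma} proves the Gamma conjecture. Appendix \ref{app} contains the estimates used to move contours.

\section{Whittaker functions and quantum cohomology}\label{sec:background}

\subsection{Whittaker functions}
For an array $(z_{r,j})$ of positive numbers, let $\pi_r$ be the product of the entries of row $r$, with $\pi_0=1$. Put
\[
\mathcal E(z)=\sum_{r,j}\Big(\frac{z_{r+1,j+1}}{z_{r,j}}+\frac{z_{r,j}}{z_{r+1,j}}\Big),
\]
where $(r,j)$ runs over the entries outside the last row, and a missing entry is read as $1$. For $x\in\R_+^k$ define
\begin{align}
\Psi^{\gl}_\beta(x)&=\int\prod_{r=1}^k\Big(\frac{\pi_r}{\pi_{r-1}}\Big)^{\beta_r}e^{-\mathcal E(z)}\prod\frac{\dd z_{r,j}}{z_{r,j}},&&1\le j\le r\le k,\label{eq:gl}\\
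\Psi^{\so}_\alpha(x)&=\int\prod_{i=1}^k\Big(\frac{\pi_{2i-1}^2}{\pi_{2i-2}\pi_{2i}}\Big)^{\alpha_i}e^{-\mathcal E(z)}\prod\frac{\dd z_{r,j}}{z_{r,j}},&&r\le2k,\ j\le\lceil r/2\rceil .\label{eq:so}
\end{align}
In both cases the last row equals $x$ and the other entries are integrated over $\R_+$. We write $\dd x/x=\prod_i\dd x_i/x_i$ and $\Pi(x)=\prod_ix_i$, so that $\Pi^\delta\Psi^{\gl}_\beta=\Psi^{\gl}_{\beta+\delta}$. We also need the Baxter operator
\[
Q_\beta f(x')=\int_{\R_+^k}\Big(\frac{\Pi(x')}{\Pi(x)}\Big)^{\beta}\exp\Big(-\sum_{i\le k}\frac{x_i'}{x_i}-\sum_{i<k}\frac{x_{i+1}}{x_i'}\Big)f(x)\frac{\dd x}{x}.
\]

\begin{theorem}\label{thm:whit}
The transform $\hat f(\lambda)=\int f\,\Psi^{\gl}_\lambda\,\dd x/x$ extends to an isometry from $L^2(\R_+^k,\dd x/x)$ to the symmetric functions in $L^2((\ii\R)^k,s_k(\lambda)\dd\lambda)$, where
\[
s_k(\lambda)=\frac1{(2\pi\ii)^kk!}\prod_{i\ne j}\frac1{\Gamma(\lambda_i-\lambda_j)} .
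\]
Moreover:
\begin{itemize}
\item[(a)] If $q>0$ and all $\beta_j>0$, then $e^{-qx_1}\Psi^{\gl}_\beta$ lies in $L^2$ and has transform $q^{-\sum_i(\lambda_i+\beta_i)}\prod_{i,j}\Gamma(\lambda_i+\beta_j)$.
\item[(b)] If $\delta>\max_j|\alpha_j|$, then $\Pi^{-\delta}\Psi^{\so}_\alpha$ lies in $L^2$ and has transform
\[
\frac{\prod_{i,j}\Gamma(\delta-\lambda_i+\alpha_j)\Gamma(\delta-\lambda_i-\alpha_j)}{\prod_{i<j}\Gamma(2\delta-\lambda_i-\lambda_j)}.
\]
\item[(c)] If $\beta>0$, then $Q_\beta$ is bounded on $L^2$ and multiplies transforms by $\prod_i\Gamma(\lambda_i+\beta)$.
\end{itemize}
\end{theorem}

The isometry is due to Semenov-Tian-Shansky and to Kharchev and Lebedev. Parts (a) and (b) are the Bump--Stade and Ishii--Stade identities. All three are stated in this form in \cite[Sections 2 and 3]{BZ19}. For (c) see \cite{GLO08,COSZ14}.

\subsection{The quantum differential equation}\label{sec:qh}
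Let $X=X_p$. We write $J_X(q,z)$ for Givental's small $J$-function at the point $\sigma\log q$, and $(\cdot,\cdot)$ for the Poincar\'e pairing. The \emph{quantum period} is
\[
G_X(t)=\big(\pt,J_X(t^N,1)\big)=\sum_{d\ge0}G_d\,t^{Nd}.
\]
For $p=1$ we also work equivariantly. If $m=2n$ or $2n+1$, the diagonal torus preserving the skew form acts on $(\C^m)^*$ with weights
\begin{equation}\label{eq:weights}
u=(\theta_1,\dots,\theta_n,-\theta_1,\dots,-\theta_n,\theta_0),
\end{equation}
where $\theta_0$ is omitted for even $m$. We specialize $\theta$ to numbers near $0$. For $p=2$ we take $u=0$.

Put $[s]_r=\prod_{l=1}^r(s+lz)$. For $x\in\C^k$ and $u\in\C^m$ define
\begin{equation}\label{eq:I}
I^{(p)}_d(x;u;z)=(-1)^{(k-1)d}\sum_{\substack{\nu\in\Z_{\ge0}^k\\|\nu|=d}}\ \prod_{i<j}\frac{x_i-x_j+(\nu_i-\nu_j)z}{x_i-x_j}\cdot\frac{\prod_{i<j}[x_i+x_j]_{\nu_i+\nu_j}^{\,p}}{\prod_{i=1}^k\prod_{j=1}^m[x_i-u_j]_{\nu_i}} .
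\end{equation}
This is symmetric in $x$, so the poles at $x_i=x_j$ cancel and it is holomorphic near $x=u=0$ for $z\ne0$. It is homogeneous of degree $-Nd$ in $(x,u,z)$.

\begin{theorem}[{\cite{BCK08}, \cite[Section 6]{CKS08}; see also \cite{We18}}]\label{thm:IJ}
If $x_1,\dots,x_k$ are the (equivariant) Chern roots of $U^*$, then $J_{X_p}(q,z)=q^{\sigma/z}\sum_dq^dI^{(p)}_d(x;u;z)$. In particular $G_d=I^{(p)}_d(0;0;1)$.
\end{theorem}

This is the twisted abelian/nonabelian correspondence. There is no mirror map because $N\ge2$.

For the rest of this subsection let $X=X_1$. Fix homogeneous equivariant lifts of the Schubert basis, which contains $1$ and $\pt$. Let $H(q)=\sum_{e\ge0}H_eq^e$ be the matrix of quantum multiplication by $\sigma$. It is self-adjoint, polynomial in $(q,\theta)$, and homogeneous with $\deg q=N$ and $\deg\theta_i=1$. For $z=\pm1$ the equation $zq\partial_qY=-H(q)Y$ has a fundamental solution $L(q,z)q^{-\sigma/z}$, with $L$ entire in $q$, holomorphic in $\theta$ near $0$, and $L(0,z)=1$. By Givental's description of the $J$-function,
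\begin{equation}\label{eq:LJ}
\big(L(q,z)q^{-\sigma/z}A,\,1\big)=\big(A,\,J_X(q,-z)\big)\qquad\text{for every class }A.
\end{equation}

\begin{theorem}[\cite{CL17} for even $m$; \cite{MS19,LMS19} for odd $m$]\label{thm:PF}
At $\theta=0$ the matrices $H_e$ have nonnegative entries, and $H(1)$ is irreducible.
\end{theorem}

Let $M=NH(1)|_{\theta=0}$ be quantum multiplication by $c_1(X)$, and let $T$ be its spectral radius. By the Perron--Frobenius theorem, $T$ is a simple eigenvalue and all other eigenvalues have smaller real part. Let $\mu$ act as $j-D/2$ on the basis elements of degree $2j$, and put
\begin{equation}\label{eq:y}
Y(q)=L(q,1)\,q^{-\sigma}\,\hG_X,\qquad y(t)=t^{\mu}\,Y(t^N).
\end{equation}
These are holomorphic in $\theta$ near $0$. At $\theta=0$, the function $y(1/z)$ is, up to a constant, the flat section that \cite{GGI16} attaches to $\hG_X$.

\begin{definition}[{\cite[Section 3]{GGI16}}]\label{def:gamma}
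\emph{Gamma conjecture I} holds for $X$ if, at $\theta=0$, one has $y(t)=O(t^Ce^{-Tt})$ as $t\to+\infty$ for some $C$.
\end{definition}

Under Property $\mathcal O$, which holds by \cite{CL17,LMS19}, this is equivalent to \eqref{main3}; see \cite[Section 3.6]{GGI16}.

\section{Laplace transform of the point-to-line partition function}\label{sec:laplace}

\subsection{Geometric $\mathsf{RSK}$}
For an array $t$ indexed by a Young diagram $P$, let $\tau_c$ be the product of the entries on the diagonal $j-i=c$. An empty product equals $1$.

\begin{proposition}[\cite{OSZ14,NZ17}; see {\cite[Section 3.1]{BZ19}}]\label{prop:rsk}
There is a bijection $w\mapsto t$ of $\R_+^P$ which preserves the measure $\prod\dd w_{i,j}/w_{i,j}$ and has the following properties.
\begin{itemize}
\item[(i)] Suppose $(i,j)\in P$ and $(i+1,j+1)\notin P$. Then $t_{i,j}=\sum_\pi\prod_{v\in\pi}w_v$, summed over directed paths from $(1,1)$ to $(i,j)$, and $\prod_{i'\le i,\,j'\le j}w_{i',j'}=\tau_{j-i}$.
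\item[(ii)] With $t_{0,j}=t_{i,0}=0$,
\[
\sum_{v\in P}\frac1{w_v}=\frac1{t_{1,1}}+\sum_{(i,j)\in P}\frac{t_{i-1,j}+t_{i,j-1}}{t_{i,j}} .
\]
\end{itemize}
\end{proposition}

\subsection{Point-to-line polymer}
Write $m=2k+b$ with $b\ge0$.

\begin{definition}\label{def:polymer}
Let $\alpha\in\R_+^k$ and $\beta\in\R^b$ satisfy $\alpha_i+\beta_j>0$ for all $i,j$. Give the rows of $P_1$ the parameters $\alpha_1,\dots,\alpha_k$ and the columns the parameters $\beta_1,\dots,\beta_b,\alpha_k,\dots,\alpha_1$. Let $a_v$ be the sum of the row and column parameters of the site $v$. In the \emph{$(\alpha,\beta)$-polymer} the $g_v$ are independent, with densities $g^{a_v-1}e^{-g}/\Gamma(a_v)$.
\end{definition}

With $|\alpha|=\sum_i\alpha_i$ and $\Gamma_a=\prod_v\Gamma(a_v)$, we study for $q>0$
\begin{equation}\label{eq:F}
F(q):=\Gamma_a\,q^{-|\alpha|}\,\E\big[e^{-qZ_1}\big]=q^{-|\alpha|}\int_{\R_+^D}e^{-\sum_vg_v-qZ_1(g)}\prod_vg_v^{a_v}\frac{\dd g_v}{g_v}.
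\end{equation}
The next lemma is proved in \cite{BZ19} for $b=k$, and we follow the argument given there.

\begin{lemma}\label{lem:whit}
Let $b\ge k$ and $f=Q_{\beta_b}\cdots Q_{\beta_{k+1}}\big[e^{-qx_1}\Psi^{\gl}_{(\beta_1,\dots,\beta_k)}\big]$. Then
\[
F(q)=q^{\beta_1+\dots+\beta_k}\int_{\R_+^k}f(x)\,\Psi^{\so}_\alpha(x)\,\frac{\dd x}x .
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:rsk} to $w=1/g$. Row $i$ ends at $e_i=(i,b+k+1-i)$, which lies on the diagonal $c_i=b+k+1-2i$, and $Z_1=\sum_it_{e_i}$. By (i), the product of the $w_v$ equals $\tau_{c_i}/\tau_{c_i+1}$ over row $i$, equals $\tau_{c_i}/\tau_{c_i-1}$ over the column through $e_i$, and equals $\tau_{j-k}/\tau_{j-k-1}$ over column $j\le b$. Hence
\[
\prod_vg_v^{a_v}=\prod_{i=1}^k\Big(\frac{\tau_{c_i}^2}{\tau_{c_i+1}\tau_{c_i-1}}\Big)^{-\alpha_i}\prod_{j=1}^b\Big(\frac{\tau_{j-k}}{\tau_{j-k-1}}\Big)^{-\beta_j}.
\]
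Now substitute $t_v=1/(qs_v)$, and let $\varsigma_c$ be the diagonal products of $s$. The diagonals $c_i+1,c_i,c_i-1$ have lengths $i-1,i,i$, and the diagonal $j-k$ has length $\min(j,k)$ for $j\le b$. So the last display becomes
\[
q^{|\alpha|+\beta_1+\dots+\beta_k}\prod_{i=1}^k\Big(\frac{\varsigma_{c_i}^2}{\varsigma_{c_i+1}\varsigma_{c_i-1}}\Big)^{\alpha_i}\prod_{j=1}^b\Big(\frac{\varsigma_{j-k}}{\varsigma_{j-k-1}}\Big)^{\beta_j}.
\]
By (ii),
\[
\sum_vg_v+qZ_1=qs_{1,1}+\sum_{i>1}\frac{s_{i,j}}{s_{i-1,j}}+\sum_{j>1}\frac{s_{i,j}}{s_{i,j-1}}+\sum_{i=1}^k\frac1{s_{e_i}} .
\]
Let $x$ be the diagonal $b-k$ of $s$. The integrand is positive, so we may integrate the diagonals on the two sides of $x$ separately.

The diagonals $c\ge b-k$ form the array of \eqref{eq:so}, with row $r$ on the diagonal $b+k-r$. The terms $1/s_{e_i}$ are those produced by its missing entries. This side gives $\Psi^{\so}_\alpha(x)$.

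The diagonals $c\le0$ form the array of \eqref{eq:gl}, with row $r$ on the diagonal $r-k$. Together with the term $qs_{1,1}$ they give the function in square brackets. For $0<c\le b-k$, the factor coupling the diagonals $c-1$ and $c$ is the kernel of $Q_{\beta_{k+c}}$. This side therefore gives $f(x)$.
\end{proof}

\subsection{Contour integrals}
Put $u=(\alpha,-\alpha,-\beta)\in\R^m$ and
\[
\Phi(\lambda)=q^{-\sum_i\lambda_i}\,\frac{\prod_{i=1}^k\prod_{j=1}^m\Gamma(\lambda_i-u_j)}{\prod_{i<j}\Gamma(\lambda_i+\lambda_j)}\,s_k(\lambda).
\]
Fix $\delta>\max_i\alpha_i=\max_ju_j$. Let $\mathcal C$ be the positively oriented boundary of the half-strip $\{\Re\lambda\le\delta,\ |\Im\lambda|\le1\}$. We use it because vertical lines would not give a convergent integral when $b$ is small compared with $k$.

\begin{theorem}\label{thm:contour}
For all $b\ge0$ we have $F(q)=\int_{\mathcal C^k}\Phi(\lambda)\,\dd\lambda$.
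\end{theorem}

\begin{proof}
Let first $b\ge k$. Write the integrand of Lemma \ref{lem:whit} as $(\Pi^\delta f)(\Pi^{-\delta}\Psi^{\so}_\alpha)$. Since $\Pi^\delta Q_\beta\Pi^{-\delta}=Q_{\beta+\delta}$ and $\beta_j+\delta>0$, Theorem \ref{thm:whit} shows that both factors are in $L^2$ and gives their transforms. The isometry yields $F(q)=\int_{(\delta+\ii\R)^k}\Phi\,\dd\lambda$. As $m\ge3k$, Lemma \ref{lem:bound} allows us to bend the lines into $\mathcal C$, one variable at a time. No poles are crossed, since they all lie on $(-\infty,\delta)$.

Now let $b<k$ and $r=k-b$. Insert $r$ new columns on the left, each with parameter $B>\delta$, and call the new partition function $Z^{(B)}$. As $B\to\infty$, each new $g_v/B$ tends to $1$ in probability. A path uses at least $r$ new sites, with equality exactly when it crosses the new columns in the first row. Hence $B^rZ^{(B)}\to Z_1$ in probability. With $\rho_B(\lambda)=B^{-\lambda}\Gamma(B+\lambda)/\Gamma(B)$, the case already proved gives
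\[
\Gamma_a\,q^{-|\alpha|}\,\E\big[e^{-qB^rZ^{(B)}}\big]=\int_{\mathcal C^k}\Phi(\lambda)\prod_{i=1}^k\Big(\frac{\rho_B(\lambda_i)}{\rho_B(\alpha_i)}\Big)^r\dd\lambda .
\]
We have $\rho_B\to1$ pointwise, and Lemmas \ref{lem:bound} and \ref{lem:rho} justify dominated convergence.
\end{proof}

For a $k$-subset $S\subset\{1,\dots,m\}$ write $u_S=(u_i)_{i\in S}$ and
\[
C_S=\frac{\prod_{i\in S,\,j\notin S}\Gamma(u_i-u_j)}{\prod_{i<j\in S}\Gamma(u_i+u_j)} .
\]

\begin{corollary}\label{cor:res}
If $u_i-u_j\notin\Z$ for all $i\neq j$, then
\begin{equation}\label{eq:res}
F(q)=\sum_{|S|=k}C_S\,q^{-\sum_{i\in S}u_i}\sum_{d\ge0}q^dI^{(1)}_d(u_S;u;-1).
\end{equation}
The term with $u_S=\alpha$ has $C_S=\Gamma_a$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:bound} the integral is the absolutely convergent sum of its residues. In each variable the poles are simple and lie at $u_j-\nu$ with $\nu\in\Z_{\ge0}$. If two variables use the same $u_j$, the residue vanishes because $s_k$ does. The remaining poles are $\lambda=u_S-\nu$, each in $k!$ orders.

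With $z=-1$ we have $\Gamma(s-r)=\Gamma(s)/[s]_r$ and $\operatorname{Res}_{-r}\Gamma=1/[0]_r$. For $r\in\Z$ we also have
\[
\frac{\Gamma(s)\Gamma(-s)}{\Gamma(s-r)\Gamma(r-s)}=(-1)^r\,\frac{s-r}{s},
\]
and $\prod_{i<j}(-1)^{\nu_i-\nu_j}=(-1)^{(k-1)|\nu|}$. So the contribution of $u_S-\nu$ is $C_S\,q^{|\nu|-\sum_{i\in S}u_i}$ times the $\nu$-term of \eqref{eq:I}. Finally, for $u_S=\alpha$,
\[
C_S=\prod_{i\le j}\Gamma(\alpha_i+\alpha_j)\prod_{i,j}\Gamma(\alpha_i+\beta_j)=\Gamma_a .\qedhere
\]
\end{proof}

\section{Mirror Laurent polynomials}\label{sec:mirror}

Given paths $\pi_1,\dots,\pi_d\in\Pi_p$, let $n_v$ be the number of them that visit $v$. Then $\sum_vn_v=(N-1)d$. Expanding $e^{tW_p}=e^{t\sum g_v}e^{tZ_p}$ gives
\begin{equation}\label{eq:CT}
\CT\,e^{tW_p}=\sum_{d\ge0}\mathsf g_d\,t^{Nd},\qquad \mathsf g_d:=\frac1{d!}\sum_{\pi_1,\dots,\pi_d}\prod_v\frac1{n_v!}.
\end{equation}
If the $g_v$ are independent gamma variables with shapes $a_v>d$, then
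\begin{equation}\label{eq:mom}
\frac{(-1)^d}{d!}\,\E[Z_p^d]=\frac{(-1)^d}{d!}\sum_{\pi_1,\dots,\pi_d}\prod_v\frac1{(a_v-1)\cdots(a_v-n_v)} .
\end{equation}
We use the right side to define the left side as a rational function of the $a_v$. Its value at $a=0$ is $(-1)^{Nd}\mathsf g_d$. Throughout this section $[s]_r$ is taken with $z=-1$, unless $z=1$ is indicated.

\subsection{Point-to-line polymer}

\begin{lemma}\label{lem:mom1}
For the $(\alpha,\beta)$-polymer, with $u=(\alpha,-\alpha,-\beta)$,
\[
\frac{(-1)^d}{d!}\,\E[Z_1^d]=I^{(1)}_d(\alpha;u;-1)
\]
as rational functions of $(\alpha,\beta)$.
\end{lemma}

\begin{proof}
It suffices to treat parameters with all $a_v>d+1$ and $u_i-u_j\notin\Z$ for $i\ne j$. Replacing an entry $\alpha_i$ of $u_S$ by some $-\alpha_j$ or $-\beta_j$ lowers $\sum_{i\in S}u_i$ by one of the numbers $a_v$. So \eqref{eq:res} gives
\[
\E[e^{-qZ_1}]=\sum_{e\le d}q^eI^{(1)}_e(\alpha;u;-1)+o(q^d)\qquad\text{as }q\downarrow0 .
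\]
Since $\E[Z_1^d]<\infty$, the coefficient of $q^d$ on the left is $(-1)^d\,\E[Z_1^d]/d!$.
\end{proof}

\begin{theorem}\label{thm:mirror1}
For all $k\ge1$ and $m\ge2k$, $G_{X_1}(t)=\CT\,e^{tW_1}$.
\end{theorem}

\begin{proof}
Let $(\alpha,\beta)\to0$ in Lemma \ref{lem:mom1}. The left side tends to $(-1)^{Nd}\mathsf g_d$. The right side tends to $I^{(1)}_d(0;0;-1)=(-1)^{Nd}G_d$, by homogeneity and Theorem \ref{thm:IJ}.
\end{proof}

\subsection{Line-to-line polymer}
The set $P_2$ is not a Young diagram, so Proposition \ref{prop:rsk} does not apply to it. Instead we show that the two ends of the polymer contribute to the moments through separate factors, each of which is determined by Lemma \ref{lem:mom1}.

\begin{lemma}\label{lem:mom2}
Let $m=3k+b$ with $b\ge0$, and let $\beta$ be a single number. Give the rows of $P_2$ the parameters $\alpha_1,\dots,\alpha_k$. Give the columns the parameters $\alpha_k,\dots,\alpha_1$, then $\beta$ repeated $b$ times, then $\alpha_k,\dots,\alpha_1$. With $u=(\alpha,-\alpha,-\alpha,-\beta,\dots,-\beta)$,
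\[
\frac{(-1)^d}{d!}\,\E[Z_2^d]=I^{(2)}_d(\alpha;u;-1)
\]
as rational functions of $(\alpha,\beta)$.
\end{lemma}

\begin{proof}
We may take $(\alpha,\beta)$ large and generic. For $\nu\in\Z_{\ge0}^k$ with $|\nu|=d$, put
\begin{gather*}
c_\nu=\frac{(-1)^{kd}\,d!}{\prod_{i,j}[\alpha_i-\alpha_j]_{\nu_i}}\prod_{i<j}\frac{\alpha_i-\alpha_j-\nu_i+\nu_j}{\alpha_i-\alpha_j},\\
r_\nu=\frac{\prod_{i<j}[\alpha_i+\alpha_j]_{\nu_i+\nu_j}}{\prod_{i,j}[\alpha_i+\alpha_j]_{\nu_i}},\qquad
\varepsilon_\nu=\prod_i\frac1{[\alpha_i+\beta]_{\nu_i}} .
\end{gather*}
The $c_\nu$ are nonzero, and the $\varepsilon_\nu$ are nonzero and distinct. Lemma \ref{lem:mom1}, with $b$ columns of parameter $\beta$, reads $\E[Z_1^d]=\sum_\nu c_\nu r_\nu\varepsilon_\nu^b$. We must show that $\E[Z_2^d]=\sum_\nu c_\nu r_\nu^2\varepsilon_\nu^b$.

Let $\zeta_1,\dots,\zeta_k$ be the partition functions of the paths ending in rows $1,\dots,k$ of some column. A following full column with parameter $\beta$ replaces them by
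\[
\zeta_i'=\sum_{j\le i}\frac{\zeta_j}{g_j\cdots g_i},
\]
where the $g_i$ are independent of $\zeta$. This induces a linear map $\mathsf K$ on the vector of moments $(\E[\zeta^\nu])_{|\nu|=d}$. It is triangular for the dominance order, with diagonal entries $\prod_i\E[g_i^{-\nu_i}]=\varepsilon_\nu$. Hence $\mathsf K=\sum_\nu\varepsilon_\nu\mathsf P_\nu$ with projections $\mathsf P_\nu$ of rank one.

We define two initial vectors and two linear functionals. Let $v_0$ be the moment vector of $\zeta=(1,0,\dots,0)$, and let $v_1$ be that of the partition functions in column $k$ of $P_2$. Let $\ell_0$ be the functional $\E[\zeta_k^d]$, and let $\ell_1$ be the functional $\E[(\sum_i\zeta_i\xi_i)^d]$. Here $\xi_i$ is the partition function of the paths in the last $k$ columns that start in row $i$ of the first of these columns and end on the last antidiagonal. Put $A_{ij}(\nu)=\ell_j(\mathsf P_\nu v_i)$. Then
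\[
\ell_j(\mathsf K^bv_i)=\sum_\nu A_{ij}(\nu)\,\varepsilon_\nu^b,\qquad A_{11}(\nu)A_{00}(\nu)=A_{01}(\nu)A_{10}(\nu),
\]
the second identity because $\mathsf P_\nu$ has rank one.

We now compute three of these four coefficients. Since $\ell_1(\mathsf K^bv_0)=\E[Z_1^d]$ for all $b$, we have $A_{01}=c_\nu r_\nu$.

The polymer described by $\ell_0(\mathsf K^bv_1)$, rotated by $180^\circ$, is the point-to-line polymer with the order of the $\alpha_i$ reversed. The formula of Lemma \ref{lem:mom1} is symmetric in $\alpha$, so $A_{10}=c_\nu r_\nu$ as well.

Next replace $(\alpha,\beta)$ by $(\alpha+B,\beta-B)$ and let $B\to\infty$. This does not change $\mathsf K$, $v_0$ or $c_\nu$. The paths in $\xi_i$ have $k+1-i$ sites, each of shape $2B+O(1)$, so $(2B)^d\ell_1\to\ell_0$. Also $(2B)^dr_\nu\to1$. Thus $A_{00}=c_\nu$.

It follows that $A_{11}=c_\nu r_\nu^2$, and $\E[Z_2^d]=\ell_1(\mathsf K^bv_1)$ has the required form.
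\end{proof}

\begin{theorem}\label{thm:mirror2}
For all $k\ge1$ and $m\ge2k$, $G_{X_2}(t)=\CT\,e^{tW_2}$.
\end{theorem}

\begin{proof}
For $m\ge3k$, let $(\alpha,\beta)\to0$ in Lemma \ref{lem:mom2} to get $\mathsf g_d=G_d$. To reach smaller $m$, fix $k$ and $d$. We show that for $m\ge2k$ both sides are finite sums of terms $\mathrm{poly}(m)\,\kappa^m$ with $\kappa\ne0$. Two such sums that agree for large $m$ agree identically.

Each of the $m-2k+1$ antidiagonals of $P_2$ contains one site in every row. A path is therefore a sequence of $m-2k+1$ rows, in which each term equals the previous one or exceeds it by one. Let $\mathsf B$ be the unipotent $k\times k$ matrix of these steps. Let $\mathsf D$ be the diagonal matrix on $\{1,\dots,k\}^d$ with entries $\prod_i1/n_i!$, where $n_i$ counts the coordinates equal to $i$. Then
\[
d!\,\mathsf g_d=\mathbf 1^{\top}\mathsf D\,(\mathsf B^{\otimes d}\mathsf D)^{m-2k}\,\mathbf 1 .
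\]
This has the stated form because $\mathsf B^{\otimes d}\mathsf D$ is invertible.

On the other side, $G_d$ is the coefficient of $x_1^{k-1}x_2^{k-2}\cdots x_{k-1}$ in $I^{(2)}_d(x;0;1)\prod_{i<j}(x_i-x_j)$. By \eqref{eq:I} this function is $\sum_\nu R_\nu(x)\phi_\nu(x)^{-m}$. Here the $R_\nu$ are polynomials independent of $m$, and $\phi_\nu=\prod_i[x_i]_{\nu_i}$ with $z=1$. Every Taylor coefficient of $\phi_\nu^{-m}$ is a polynomial in $m$ times $(\prod_i\nu_i!)^{-m}$, so $G_d$ has the stated form too.
\end{proof}

\begin{remark}
For $m=2k$ we get $W_2=\sum_{i=1}^k(g_i+1/g_i)$, the usual mirror of $(\mathbb P^1)^k$. For $(k,m)=(2,5)$ we get
\[
W_2=g_1+g_2+g_3+g_4+\frac1{g_1g_2}+\frac1{g_1g_4}+\frac1{g_3g_4},
\]
with $\CT\,W_2^3=18$ and $\CT\,W_2^6=1710$. These are the first coefficients of the regularized quantum period of the quintic del Pezzo fourfold.
\end{remark}

\subsection{Complete intersections}
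Every path meets every antidiagonal exactly once. This lets us apply the substitution used for complete intersections in Grassmannians in \cite{BCKS98,PS15}.

\begin{theorem}\label{thm:ci}
Let $p\in\{1,2\}$, and let $X'\subset X_p$ be a smooth complete intersection of positive dimension, cut out by hypersurfaces of degrees $h_1,\dots,h_c$ with $N':=N-\sum_jh_j\ge1$. Choose disjoint sets $S_1,\dots,S_c\subset P_p$, where $S_j$ is a union of $h_j$ antidiagonals, and put
\[
W'=\sum_{v\notin\bigcup_jS_j}g_v+Z_p(g)\prod_{j=1}^c\Big(\sum_{v\in S_j}g_v\Big)^{h_j}.
\]
Then $W'$ is a Laurent polynomial on a torus of dimension $\dim X'$, and $G_{X'}(t)=\CT\,e^{t(W'-\CT\,W')}$.
\end{theorem}

\begin{proof}
For each $j$, the polynomial $W'$ is unchanged when all variables in $S_j$ are scaled by a common factor. So it descends to a torus of dimension $D-c$. For $d$ paths we have $\sum_{v\in S_j}n_v=h_jd$. The multinomial theorem and \eqref{eq:CT} then give
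\[
\CT\,e^{tW'}=\sum_d\mathsf g_d\prod_j(h_jd)!\;t^{N'd}.
\]
By the quantum Lefschetz theorem (see \cite[Section D]{CCGK16}), $G_{X'}(t)=e^{-\kappa t}\sum_dG_d\prod_j(h_jd)!\,t^{N'd}$, where $\kappa$ is the coefficient of $t$ in the sum. Since $G_d=\mathsf g_d$, we have $\kappa=\CT\,W'$, and the claim follows.
\end{proof}

This covers, for instance, K\"uchle's Fano fourfold \cite{Ku95} cut out in $\Gr(3,7)$ by $(\Lambda^2U^*)^{\oplus2}\oplus\mathcal O(1)^{\oplus2}$.

\section{Gamma conjecture I}\label{sec:gamma}

In this section $X=X_1$ and $W=W_1$. We call $\theta$ \emph{admissible} if
\begin{itemize}
\item it is real and small;
\item its coordinates and $1$ are linearly independent over $\mathbb Q$;
\item each of $\theta_1,\dots,\theta_k$ exceeds the absolute values of the coordinates other than $\theta_1,\dots,\theta_k$, and is positive.
\end{itemize}
Admissible points accumulate at $0$. For admissible $\theta$, let $\alpha=(\theta_1,\dots,\theta_k)$, and let $-\beta$ list the $m-2k$ weights in \eqref{eq:weights} other than $\pm\alpha_i$. Then Definition \ref{def:polymer} and Corollary \ref{cor:res} apply, and the vector $u$ there is a reordering of \eqref{eq:weights}.

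\subsection{The central charge}

\begin{theorem}\label{thm:charge}
For admissible $\theta$, the solution $Y$ of \eqref{eq:y} satisfies
\[
(Y(q),1)=\int_X\hG_X\,J_X(q,-1)=F(q).
\]
At $\theta=0$, formula \eqref{main2} holds.
\end{theorem}

\begin{proof}
The first equality is \eqref{eq:LJ}. The torus fixed points of $X$ are the coordinate subspaces $S$ such that $u_S$ contains no pair of opposite weights. For every other $S$ we have $C_S=0$.

At a fixed point the Chern roots of $U^*$ restrict to $u_S$, and $TX=T\Gr(k,m)-\Lambda^2U^*$ in $K$-theory. So the tangent weights $\omega$ are the numbers $u_i-u_j$ with $i\in S$, $j\notin S$, after removing the numbers $u_i+u_j$ with $i<j$ in $S$. Hence
\[
\frac{\hG_X|_S}{e(T_SX)}=\prod_\omega\frac{\Gamma(1+\omega)}{\omega}=\prod_\omega\Gamma(\omega)=C_S .
\]
By Theorem \ref{thm:IJ}, the localization formula for $\int_X\hG_XJ_X(q,-1)$ is the right side of \eqref{eq:res}.

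It remains to let $\theta\to0$ in \eqref{eq:F}. Put $R=\sum_vg_v+qZ_1$. Every site lies on a path, so
\begin{equation}\label{eq:proper}
qR^{1-N}\le g_v\le R\qquad\text{for all }v.
\end{equation}
Thus $e^{-R}$ times any Laurent monomial is integrable, and dominated convergence applies.
\end{proof}

\subsection{The spectral radius}
By \eqref{eq:proper}, $W$ attains its minimum $T_W$ on $\R_+^D$. The decay of $F$ is governed by $T_W$, so we need to compare $T_W$ with $T$. The counterexamples of \cite{GHIKLS} show that the two numbers need not agree for a general Fano manifold.

\begin{lemma}\label{lem:T}
We have $T\le T_W$.
\end{lemma}

\begin{proof}
Take $\theta=0$ and $Y^+(q)=L(q,-1)\pt=\sum_dq^dY_d$. This solves $q\partial_qY^+=H(q)Y^+$, so
\[
Y_0=\pt,\qquad(d-H_0)Y_d=\sum_{e\ge1}H_eY_{d-e}.
\]
The matrix $H_0$ is nilpotent, so $(d-H_0)^{-1}=\sum_jH_0^j/d^{j+1}$ for $d\ge1$. By Theorem \ref{thm:PF}, every $Y_d$ has nonnegative coordinates.

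Put $w(t)=t^{\mu+D/2}Y^+(t^N)$. By homogeneity, $w'=\big(M+(\mu+D/2)/t\big)w$, so $w'\ge Mw$ coordinatewise. Hence $w(t)\ge e^{(t-1)M}w(1)$ for $t\ge1$. By the Perron--Frobenius theorem, $e^{-Ts}e^{sM}$ converges as $s\to\infty$ to a matrix with positive entries. The coordinate of $w(t)$ along $\pt$ is $t^DG_X(t)$, by \eqref{eq:LJ}. Therefore $G_X(t)\ge c\,t^{-D}e^{Tt}$ for large $t$, with $c>0$.

On the other hand $W$ has positive coefficients. So Theorem \ref{thm:mirror1} gives $G_X(t)\le e^{tW(g)}$ for every $g\in\R_+^D$, and thus $G_X(t)\le e^{T_Wt}$.
\end{proof}

\subsection{The solution of fastest decay}
Theorem \ref{thm:charge} controls only one coordinate of $Y$. For admissible $\theta$, that coordinate controls the others.

\begin{lemma}\label{lem:decay}
For admissible $\theta$ and every $\epsilon>0$, we have $y(t)=O(e^{-(1-\epsilon)T_Wt})$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
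The scaling $g\mapsto q^{1/N}g$ shows that $R=\sum_vg_v+qZ_1\ge T_Wq^{1/N}$. Applying $(q\partial_q)^j$ to \eqref{eq:F} inserts a polynomial in $qZ_1$, which is at most $Ce^{\epsilon qZ_1}$. Since $e^{-R+\epsilon qZ_1}=e^{-(1-\epsilon)R}e^{-\epsilon\sum g_v}$ and all $a_v>0$, we obtain
\begin{equation}\label{eq:dec}
|(q\partial_q)^jF(q)|\le C_{j,\epsilon}\,e^{-(1-\epsilon)T_Wq^{1/N}},\qquad q\ge1 .
\end{equation}

Define $f_0=1$ and $f_{j+1}=(q\partial_q-H(q))f_j$. These vectors are polynomial in $q$. Since $H$ is self-adjoint, Theorem \ref{thm:charge} gives $(q\partial_q)^jF=(Y,f_j)$. Moreover $f_j(0)=(-\sigma)^j$.

The class $\sigma$ takes the values $\sum_{i\in S}u_i$ at the fixed points, and these are distinct by admissibility. So the $f_j(0)$ with $j<\dim H^*(X)$ form a basis, and the corresponding $f_j(q)$ form a basis over $\C(q)$. Each coordinate of $Y$ is therefore a combination of the functions $(q\partial_q)^jF$ with coefficients rational in $q$. The lemma follows from \eqref{eq:dec}, after absorbing powers of $t$ into $\epsilon$.
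\end{proof}

The constants in Lemma \ref{lem:decay} may blow up as $\theta\to0$. We therefore replace the decay estimate by a closed condition, which survives the limit.

\begin{theorem}\label{thm:gamma}
Gamma conjecture I holds for $X_1(k,m)$ for all $k\ge1$ and $m\ge2k$, and in particular for all odd symplectic Grassmannians. Moreover $T=\min_{\R_+^D}W_1$.
\end{theorem}

\begin{proof}
By homogeneity, $t^\mu H(t^N)t^{-\mu}=t\,H(1)|_{\theta=0}+O(1)$ for $t\ge1$, uniformly in small $\theta$. Hence
\[
y'=-\big(M+O(1/t)\big)y ,
\]
with the same uniformity. Write $y=y_1+y_2$, where $y_1$ lies in the $T$-eigenline of $M$ and $y_2$ lies in the sum $E_2$ of the other generalized eigenspaces. There are $\eta>0$ and a Hermitian norm such that $\Re\langle Mv,v\rangle\le(T-3\eta)|v|^2$ on $E_2$. So there is a constant $C$, independent of $\theta$, such that for almost every $t\ge1$
\begin{equation}\label{eq:ode}
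\Big||y_1|'+T|y_1|\Big|\le\frac Ct\big(|y_1|+|y_2|\big),\qquad |y_2|'\ge-(T-3\eta)|y_2|-\frac Ct\big(|y_1|+|y_2|\big).
\end{equation}
Fix $t_0\ge\max(1,2C/\eta)$.

Suppose that $|y_2|>|y_1|$ at some time $t\ge t_0$. As long as this inequality holds, \eqref{eq:ode} gives
\[
|y_2|'\ge-(T-2\eta)|y_2|,\qquad\big(|y_2|-|y_1|\big)'\ge-T\big(|y_2|-|y_1|\big).
\]
The second bound shows that the inequality persists for all later times. The first then gives $|y_2(t)|\ge c\,e^{-(T-2\eta)t}$ with $c>0$. For admissible $\theta$ this contradicts Lemmas \ref{lem:T} and \ref{lem:decay}. Therefore
\begin{equation}\label{eq:cone}
|y_2(t)|\le|y_1(t)|\qquad\text{for all }t\ge t_0
\end{equation}
whenever $\theta$ is admissible. For each $t$ the vector $y(t)$ is continuous in $\theta$, so \eqref{eq:cone} also holds at $\theta=0$.

Under \eqref{eq:cone}, the first bound in \eqref{eq:ode} gives $\big||y_1|'+T|y_1|\big|\le(2C/t)|y_1|$. Since $y\ne0$, there are constants $c,c'>0$ with
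\[
c\,t^{-2C}e^{-Tt}\le|y(t)|\le c'\,t^{2C}e^{-Tt},\qquad t\ge t_0 .
\]
At $\theta=0$, the upper bound is the assertion of Definition \ref{def:gamma}. At an admissible $\theta$, the lower bound and Lemma \ref{lem:decay} give $T_W\le T$. With Lemma \ref{lem:T} this proves $T=T_W$.
\end{proof}

\appendix
\section{Estimates on the contours}\label{app}

For $\lambda\in\C$ write $s(\lambda)=\max(0,-\Re\lambda)$, and let $s_i=s(\lambda_i)$. Constants may depend on $k,m,u,q,\delta$ and on the numbers $c,\epsilon$ below.

\begin{lemma}\label{lem:bound}
Let $c,\epsilon>0$. Suppose that each $\lambda_i$ has $\Re\lambda_i\le\delta$ and lies at distance at least $c$ from the points $u_j-\Z_{\ge0}$. Then
\[
|\Phi(\lambda)|\le\prod_{i=1}^kC^{1+s_i}\,(1+s_i)^{-(m-k+1)s_i}\exp\Big(-\Big(\frac\pi2(m-3k+3)-\epsilon\Big)|\Im\lambda_i|\Big).
\]
\end{lemma}

\begin{proof}
Let $\Re\zeta$ be bounded above, and put $s=s(\zeta)$ and $h=|\Im\zeta|$. We claim that
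\[
|\Gamma(\zeta)|\le C^{1+s}(1+s)^{-s}e^{-(\pi/2-\epsilon)h},\qquad
|\Gamma(\zeta)|^{-1}\le C^{1+s}(1+s)^{s}e^{(\pi/2+\epsilon)h},
\]
the first bound holding at distance at least $c$ from the poles. For $\Re\zeta\ge0$ this is Stirling's formula. For $\Re\zeta<0$, use the reflection formula and apply Stirling's formula to $\Gamma(1+s+\ii h)$, together with
\[
\frac{\pi h}2-(1+s)\le h\arg(1+s+\ii h)\le\frac{\pi h}2,\qquad(1+s+h)^s\le C^s(1+s)^se^{\epsilon h}.
\]
Apply the first bound to the factors $\Gamma(\lambda_i-u_j)$ and the second to the factors $1/\Gamma(\lambda_i+\lambda_j)$. Note that
\[
(1+s_i+s_j)^{s_i+s_j}\le C^{s_i+s_j}(1+s_i)^{s_i}(1+s_j)^{s_j}.
\]
Finally,
\[
|\Gamma(\lambda_i-\lambda_j)\Gamma(\lambda_j-\lambda_i)|^{-1}\le|\lambda_i-\lambda_j|\,e^{\pi|\Im\lambda_i|+\pi|\Im\lambda_j|}.
\]
Multiplying these bounds and adjusting $\epsilon$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:rho}
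For all large $B$ and all $\lambda\in\mathcal C$ we have $|\rho_B(\lambda)|\le C^{1+s(\lambda)}$, with $C$ independent of $B$.
\end{lemma}

\begin{proof}
On the compact part of $\mathcal C$ where $\Re\lambda\ge0$, we have $\rho_B\to1$ uniformly. Let $\lambda=-s\pm\ii$ with $s>0$, and put $r=\lceil s\rceil$. By log-convexity of the Gamma function,
\[
|\Gamma(B+\lambda+r)|\le\Gamma(B+r-s)\le B^{r-s}\Gamma(B).
\]
Hence $|\rho_B(\lambda)|\le B^r/\prod_{j=0}^{r-1}|B+\lambda+j|$. If $B\ge2r$, each factor in the denominator is at least $B/2$. If $B<2r$, we use that the factors are the moduli of $r$ points spaced by $1$ on a line $\Im=\pm1$, so that their product is at least $(r/C)^r$. In both cases $|\rho_B(\lambda)|\le C^r$.
\end{proof}

\end{document}
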